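\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tD}{\widetilde{D}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\tmp}{\mathrm{temp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Kos}{\mathrm{Kos}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\bfy}{\mathbf{y}}
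\newcommand{\Cpsi}{C_\psi^\bullet}

\title[Tempered and algebraic models for Iwasawa cohomology]
{Tempered and algebraic models for the Iwasawa cohomology of families of
$(\varphi,\Gamma)$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D$ be a family of $(\varphi,\Gamma)$-modules over a complete Tate ring in
which $p$ is topologically nilpotent. We show that the Iwasawa complex of $D$
descends canonically to a perfect complex over the algebra of tempered
distributions. After adding a free module, or after shrinking $\Gamma$, it
descends further to a polynomial ring, with differentials of degree at most one.
Near a classical point the orders of growth are bounded by the
Harder--Narasimhan slopes, and at the point they equal the slopes. This
strengthens the perfectness theorems of Kedlaya--Pottharst--Xiao and of Jain.
\end{abstract}

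\maketitle
\tableofcontents

\section{Introduction}

In the non-ordinary case, a $p$-adic $L$-function is an unbounded distribution
on the Galois group of the cyclotomic tower. Its growth is nevertheless of finite
order, and the order is bounded by a slope of Frobenius. The algebraic objects
with which such functions are compared are built from Iwasawa cohomology. Let
$K/\Qp$ be finite, and let $D$ be a $(\varphi,\Gamma_K)$-module over the Robba
ring $\Lambda_{R,\rig,K}$ with coefficients in a ring $R$. Its Iwasawa complex is
\[
\Cpsi(D)=[\,D\xrightarrow{\ \psi-1\ }D\,],
\]
placed in degrees $1$ and $2$. Write $\Gamma_K=\Delta\times\gamma^{\Zp}$ with
$\Delta$ finite, and put $S=R[\Delta]$ and $T=\gamma-1$. The complex is linear
over the largest of the rings
\[
S[T]\ \subset\ \cH_0\ \subset\ \cH=\bigcup_{h\geq0}\cH_h\ \subset\
A=\Lambda_{R,(0,\infty]}(\Gamma_K).
\]
Here the distribution algebra $A$ consists of the series $\sum a_iT^i$ over $S$
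which converge on the open unit disc, and $\cH_h$ consists of those with
$|a_i|=O(i^h)$. Thus $\cH_0$ is the Iwasawa algebra, and $\cH$ is the algebra of
tempered distributions used by Perrin-Riou \cite{PR94}. We put $\cH_h=0$ for
$h<0$.

Kedlaya, Pottharst and Xiao \cite{KPX} proved that $\Cpsi(D)$ is perfect over $A$
when $R$ is an affinoid $\Qp$-algebra. For $p\neq2$, Jain \cite{Jain} recently
extended this to pseudoaffinoid algebras, which occur on eigenvarieties at the
boundary of weight space. These theorems give no information on growth.

In this article we descend the Iwasawa complex to the smaller rings above. We
allow any prime $p$ and any complete Tate ring $R$ in which $p$ is topologically
nilpotent. The module $D$ is projective of constant positive rank, and we put
$d=[K:\Qp]\operatorname{rk}(D)$. Frobenius singles out the submodule
$D^{(h)}\subset D$ of elements of order $h$ (Definition \ref{def:order}), and we
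put $D^{\tmp}=\bigcup_hD^{(h)}$. Our first result gives a canonical descent.

\begin{theorem}\label{thm:tempered}
Let $D$ be a $(\varphi,\Gamma_K)$-module over $\Lambda_{R,\rig,K}$.
\begin{enumerate}
\item We have $\Cpsi(D^{\tmp})\in\mathbf{D}^{[0,2]}_{\mathrm{perf}}(\cH)$, and
the natural map
\[
A\otimes^{\mathbf L}_{\cH}\Cpsi(D^{\tmp})\longrightarrow\Cpsi(D)
\]
is a quasi-isomorphism. The formation of both complexes commutes with derived
base change along any $R\to R'$.
\item Their second cohomology groups are finite over $R$. If $R$ is Noetherian,
then $(D^{\tmp})^{\psi=1}$ is finitely presented over $\cH$ and
$D^{\psi=1}=A\otimes_{\cH}(D^{\tmp})^{\psi=1}$.
\item \textup{(Euler characteristic in $K_0$.)} There is a unique $\xi\in K_0(R)$
whose image in $K_0(\Lambda_{R,\rig})$ is the class of $\Ind_K^{\Qp}D$. The class
of $\Cpsi(D^{\tmp})$ in $K_0(\cH)$ is the image of $-\xi$.
\end{enumerate}
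\end{theorem}

The class $\xi$ has rank $d$, and finitely presented modules are coadmissible. So
Theorem \ref{thm:tempered} contains the perfectness, finiteness and Euler
characteristic statements that form the main theorem of \cite{Jain}. It is a
consequence of the proof of a stronger fact, namely that the Iwasawa complex is
algebraic in the weight variable.

\begin{theorem}\label{thm:algebraic}
There are an integer $k\geq0$, finite projective $S$-modules $Q^0,Q^1,Q^2$, and a
complex of $S[T]$-modules
\[
P=\bigl[\,Q^0[T]\longrightarrow Q^1[T]\longrightarrow Q^2[T]\,\bigr]
\]
with differentials of degree at most one in $T$, such that
\[
\cH\otimes_{S[T]}P\simeq\Cpsi(D^{\tmp})\oplus\cH^k[-1],\qquad
A\otimes_{S[T]}P\simeq\Cpsi(D)\oplus A^k[-1].
\]
One can take $k=0$ after replacing $K$ by $K(\mu_{p^n})$ for any large $n$. This
replacement shrinks $\Gamma_K$ and leaves the complex $\Cpsi(D)$ unchanged.
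\end{theorem}

We apply the construction to find the exact orders of growth. A \emph{classical
point} of $R$ is a contractive surjection $x\colon R\to L$ onto a complete
discretely valued field, of either characteristic. Every maximal ideal of a
pseudoaffinoid algebra gives one.

\begin{theorem}\label{thm:slopes}
Let $x\colon R\to L$ be a classical point, and let $s_1\leq\dots\leq s_d$ be the
Harder--Narasimhan slopes of $\Ind_K^{\Qp}D_x$.
\begin{enumerate}
\item Over a rational neighbourhood of $x$, Theorem \ref{thm:algebraic} holds
with $k=0$ and with the following property. For every $h\geq\max(0,s_d)$, the
identification $A\otimes P\simeq\Cpsi(D)$ and its inverse restrict to morphisms
\[
\cH_{h-s_d}\otimes_{S[T]}P\longrightarrow\Cpsi(D^{(h)})\longrightarrow
\cH_{h-s_1}\otimes_{S[T]}P
\]
in $\mathbf D(\cH_0)$, whose composite is the inclusion. They are isomorphisms if
$s_1=s_d$.
\item Suppose that $R=L$ and $|\Delta|\in L^\times$. There are
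$z_1,\dots,z_d\in D^{\psi=1}$ which form an $A$-basis of
$D^{\psi=1}/D^{\varphi=1}$ and satisfy
\[
(D^{(h)})^{\psi=1}=D^{\varphi=1}\oplus\bigoplus_{i=1}^d\cH_{h-s_i}\,z_i
\qquad\text{for all }h\geq0.
\]
\end{enumerate}
\end{theorem}

The condition on $\Delta$ is automatic unless $L$ has characteristic $2$. The
exponents in (1) are optimal, and no bound on the order can be imposed in a
functorial descent (Remark \ref{rem:optimal}). Two points are left open. We do not
know whether $k=0$ is always possible without changing $K$ or $R$. Also, we prove
the optimal exponents near classical points, and globally for trianguline families
(Remark \ref{rem:trianguline}). For a general family our global exponents are
finite but not optimal.

To our knowledge the descent in Theorems \ref{thm:tempered} and
\ref{thm:algebraic} is new already for affinoid $\Qp$-algebras. The closest
earlier result is due to Chenevier \cite[Th\'eor\`eme C]{Che}. For trianguline
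families he shows that $D^{\psi=1}$ contains a free $A$-module with $R$-finite
quotient, and he computes the Euler characteristic of the Herr complex in a
Grothendieck group. Over a finite extension of $\Qp$, the \'etale case of Theorem
\ref{thm:slopes}(2) is classical \cite{CC,KPX}. Orders of growth in $D^{\psi=1}$
are used by Berger \cite{Ber}, and related constructions for filtered
$\varphi$-modules are due to Perrin-Riou \cite{PR23}. In other directions, Mikami
\cite{Mik} treats the Herr complex over Banach $\Qp$-algebras, and Schneider and
Steingart \cite{SS} treat the Lubin--Tate Iwasawa complex over a field.

In \cite{Jain}, finiteness is first proved on each closed disc of weight space.
Global generators are then found by an approximation which does not control
growth. We work near the boundary of the open disc instead. There $D^{\psi=0}$ is
a vector bundle, by an argument developed in \cite{Col,Che,KPX}. Our key input is
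a quantitative form of that argument: this bundle is glued from the same pieces as
$\Ind_K^{\Qp}D$, by asymptotically the same transition matrices (Proposition
\ref{prop:mellin}). After adding a constant bundle, we can therefore trivialize it
with tempered estimates. The trivialization lets us extend the Iwasawa complex to
the projective line. The complex $P$ is then Beilinson's resolution \cite{Bei},
which we write out by hand.

Finiteness comes from the Cartan--Serre method, as in \cite{KL,Bel,Jain}. Our
Lemma \ref{lem:restriction} plays the part of Jain's homotopy. The approximation
of bases is modelled on the one used in the theory of slopes, for instance in
\cite{Liu}.

\section{Notations and structure}

The prime $p$ is arbitrary. We identify $\Gamma=\Gamma_{\Qp}$ with $\Zp^\times$
through the cyclotomic character $\chi$.

The ring $R$ is commutative and complete for a submultiplicative ultrametric norm
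with $|1|=1$ and $|p|<1$. It contains a unit $u$ with $|u|=|u^{-1}|^{-1}<1$. Every
nonzero complete Tate ring in which $p$ is topologically nilpotent has such a norm.
Indeed, if $R_0$ is a ring of definition containing a pseudouniformizer $u$ and
$p^l\in uR_0$, one can take the norm attached to the filtration
$\mathrm{Fil}^n=\sum_{j\geq0,\ li+j\geq n}u^ip^jR_0$. Homomorphisms $R\to R'$ are
assumed contractive. For a continuous homomorphism this can be arranged by
renorming $R'$. We give $S$, and all matrices, the maximum norm. Slopes are
measured with the valuation $-\log_p|\cdot|$.

We write $f\ll g$ if $f\leq Cg$ for a constant $C$ independent of the radius and
of the other variables that occur, and $f\asymp g$ if $f\ll g\ll f$. Splittings and
homotopies of complexes of Banach modules are always bounded. A map of Banach
modules is \emph{completely continuous} if it is a limit, in operator norm, of maps
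which factor boundedly through finite free modules.

\subsection{Structure of the paper}
Section \ref{sec:rings} contains two lemmas on power series. In Section
\ref{sec:bundles} we define orders of growth and describe $D^{\psi=0}$ near the
boundary. Theorems \ref{thm:tempered} and \ref{thm:algebraic} are proved in Section
\ref{sec:iwasawa}, and Theorem \ref{thm:slopes} in Section \ref{sec:slopes}. The
table summarizes the spaces of functions that we use.

\begin{center}
\begin{tabular}{|l|l|}
\hline
Notation & Meaning\\ \hline
$\Lambda_{R,[a,b]}$ & functions on the annulus $p^{-b}\leq|\pi|\leq p^{-a}$\\ \hline
$\Lambda_{R,[a,\infty]}$ & functions on the disc $|\pi|\leq p^{-a}$\\ \hline
$\Lambda^{(h)}_{R,(0,b]}$ & functions of order $h$ on $p^{-b}\leq|\pi|<1$\\ \hline
$\cH_h,\ \cH,\ A$ & functions on $|T|<1$ over $S$: of order $h$, of finite order, all\\ \hline
\end{tabular}
\end{center}

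\section{Robba rings and their tempered versions}\label{sec:rings}

\subsection{Robba rings}
For $f=\sum_{i\in\mathbb Z}a_i\pi^i$ and $r\geq0$, put $|f|_r=\sup_i|a_i|p^{-ri}$.
The function $r\mapsto\log|f|_r$ is convex. For an interval $I\subset(0,\infty]$,
let $\Lambda_{R,I}$ be the ring of series with $|a_i|p^{-ri}\to0$ for all finite
$r\in I$, and without negative powers if $\infty\in I$. It is a Banach ring if $I$
is closed. Put $\Lambda_{R,\rig}=\bigcup_b\Lambda_{R,(0,b]}$. On weight space we
call the variable $T$, so that $A=\Lambda_{S,(0,\infty]}$.

Let $\Lambda^{(h)}_{R,(0,b]}$ consist of the $f$ with $|f|_r=O(r^{-h})$ as $r\to0$.
For $h\geq0$ this means that $|a_i|=O(i^h)$ as $i\to+\infty$. For $h<0$ it means
that $f=0$.

Restriction maps are injective. By truncation of series,
$\Lambda_{R,I}\to\Lambda_{R,I'}$ is completely continuous if $I'\subset I$ are
closed and $I'$ avoids the finite endpoints of $I$. If two closed intervals $I,I'$
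meet, the Mayer--Vietoris sequence
\begin{equation}\label{eq:MV}
0\to\Lambda_{R,I\cup I'}\to\Lambda_{R,I}\oplus\Lambda_{R,I'}\to
\Lambda_{R,I\cap I'}\to0
\end{equation}
is split exact over $R$, as one sees by separating positive and negative powers.

We have $\varphi(\pi)=(1+\pi)^p-1$ and $g(\pi)=(1+\pi)^{\chi(g)}-1$ for
$g\in\Gamma$. The group $\Gamma$ preserves each $|\cdot|_r$. Fix $b_0>0$ with
$|p|<p^{-b_0}$. For $0<r\leq b_0$ we have $|\varphi^n(\pi)/\pi^{p^n}-1|_{r/p^n}<1$.
Hence, for closed $I\subset(0,b_0]$, the $\pi^i$ with $0\leq i<p^n$ form an
orthogonal basis of $\Lambda_{R,I/p^n}$ over $\varphi^n(\Lambda_{R,I})$. The
$(1+\pi)^i$ form another basis, and for $r\in I$,
\begin{equation}\label{eq:frob}
|\varphi^n(f)|_{r/p^n}=|f|_r,\qquad
p^{-b_0}\max_i|f_i|_r\leq
\Bigl|\sum_{0\leq i<p^n}(1+\pi)^i\varphi^n(f_i)\Bigr|_{r/p^n}\leq\max_i|f_i|_r .
\end{equation}

\subsection{Division with growth conditions}
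Let $\cF$ be one of $\cH_h$ (with $h\geq0$), $\cH$, $A$, $\Lambda_{S,I}$. For a
Banach $S$-module $E$, let $\cF(E)$ be the module of series $\sum x_jX^j$ with
$x_j\in E$ whose coefficients satisfy the condition defining $\cF$. This is an
additive functor, and $\cF(E)=\cF\otimes_SE$ for finite projective $E$. For a fixed
$\beta>0$, let $\Lambda^{\leq j}\subset\Lambda_{S,[\beta,\beta]}$ be the Banach
module of series involving only the $T^i$ with $i\leq j$. Then
$\Lambda_{S,(0,\beta]}=A\oplus\Lambda^{\leq-1}$, and
$\Lambda^{(h)}_{S,(0,\beta]}=\cH_h\oplus\Lambda^{\leq-1}$ for $h\geq0$.

\begin{lemma}\label{lem:division}
The following sequences are exact. In each, the first map is $X-T$ and the second
is the substitution $X=T$.
\begin{enumerate}
\item $0\to\cF(E)\to\cF(E)\to E\to0$, where $T$ is an endomorphism of $E$ with
$\|T^j\|\ll p^{-aj}$ for some $a>0$, and $\cF$ is $\cH_h$, $\cH$, $A$ or
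$\Lambda_{S,[a,\infty]}$.
\item $0\to\cF(\Lambda^{\leq-1})\to\cF(\Lambda^{\leq0})\to
\cF\oplus\Lambda^{\leq-1}\to0$, where $\cF$ is $\cH_h$, $\cH$ or $A$.
\item $0\to\Lambda_{S,I}(E)\to\Lambda_{S,I}(E)\to
\Lambda_{S,I}\otimes_{\Lambda_{S,J}}E\to0$, where $I\subset J\subset(0,\infty)$ are
closed and $E$ is finite projective over $\Lambda_{S,J}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\mathrm{ev}$ for the substitution. In (1), the divided difference
\[
\delta\Bigl(\sum_lx_lX^l\Bigr)=\sum_{j\geq0}X^j\sum_{l>j}T^{l-j-1}x_l
\]
preserves $\cF(E)$. It satisfies $\delta\circ(X-T)=1$ and
$(X-T)\circ\delta=1-\mathrm{ev}$, which proves exactness.

In (2), the map $\mathrm{ev}$ is well defined because
$|T^jx|_r\leq p^{-rj}|x|_\beta$ for $x\in\Lambda^{\leq0}$ and $r\leq\beta$. The
sequence contains the acyclic complex $[\cF(S)\xrightarrow{\sim}\cF]$. The quotient
is the sequence (1) for $E=\Lambda_{S,(0,\beta]}/A\cong\Lambda^{\leq-1}$, on which
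$\|T\|\leq p^{-\beta}$.

In (3) we may assume that $E=\Lambda_{S,J}$. The map
$f(X,T)\mapsto(f(X,T)-f(X,X))/(X-T)$ is bounded, since $I\subset J$. It satisfies
the same two identities as $\delta$.
\end{proof}

\subsection{The disc and its boundary circle}
Fix $a>0$, and put $B^+=\Lambda_{R,[a,\infty]}$ and $B=\Lambda_{R,[a,a]}$, in the
variable $T$. Let $\cG\subset\GL(B)=\bigcup_n\GL_n(B)$ be the union over $n$ of the
closures of $\GL_n(\Lambda^{(0)}_{R,(0,a]})$ in $\GL_n(B)$. This subgroup contains
all elementary matrices, because Laurent polynomials are dense in $B$. By
Whitehead's lemma \cite[III.1]{Wei}, it is normal with abelian quotient. The next
lemma is a stable form of Birkhoff factorization, analogous to the fundamental
theorem for $K_1$ \cite[III.3]{Wei}.

\begin{lemma}\label{lem:birkhoff}
The map $K_0(B^+)\to K_0(B)$ is injective, and $\GL(B)=\GL(B^+)\cdot\cG$.
\end{lemma}

\begin{proof}
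Let $f\colon E'\to E$ be a map of finite projective $B^+$-modules which becomes
invertible over $B$. The inclusion $E'\subset B\otimes E'$ has a bounded $R$-linear
retraction, hence so has $f$. Thus $N=\operatorname{coker}f$ is a Banach module and
$E\to N$ splits over $R$. Let $\tau$ be the action of $T$ on $N$.

By density, there are $l\geq1$ and $f'\colon E\to E'$ with
$\|1-T^{-l}ff'\|\leq1/2$. Then $\|\tau^l\|\leq p^{-al}/2$, so
$p^{aj}\|\tau^j\|\to0$. It follows by truncation that any $B^+$-linear surjection
$(B^+)^n\to N$ is completely continuous over $R$. Hence so is the identity of $N$.
Some automorphism of $N$ therefore factors through a finite free module, and $N$ is
finite projective over $R$.

Put $N^+=B^+\otimes_RN$. By Lemma \ref{lem:division}(1), the map
$T-\tau\colon N^+\to N^+$ is a second resolution of $N$. Choose $g\colon N^+\to E$
and $g'\colon N^+\to E'$ lifting the identity of $N$, so that $g(T-\tau)=fg'$. The
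sequence
\[
0\to N^+\xrightarrow{(-g',\,T-\tau)}E'\oplus N^+\xrightarrow{(f,g)}E\to0
\]
is exact. Let $(\lambda,\mu)$ be a retraction of its first map. We obtain an
isomorphism $U\colon E'\oplus N^+\to E\oplus N^+$ over $B^+$, which factors over $B$
as
\begin{equation}\label{eq:schur}
U=\begin{pmatrix}f&g\\ \lambda&\mu\end{pmatrix}
=\begin{pmatrix}1&0\\ \lambda f^{-1}&1\end{pmatrix}
\begin{pmatrix}f&0\\0&(T-\tau)^{-1}\end{pmatrix}
\begin{pmatrix}1&f^{-1}g\\0&1\end{pmatrix}.
\end{equation}
In particular $[E']=[E]$. Any isomorphism $B\otimes E'\cong B\otimes E$ can be
approximated by some $T^{-l}f$ with $f$ as above. This proves the first assertion.

A matrix in $\GL_n(B)$ can likewise be written as $(1+W)T^{-l}f$, with $|W|_a<1$ and
$f$ a matrix over $B^+$. Write $Z=Z^++Z^-$ for the splitting into nonnegative and
negative powers. The contraction $Z\mapsto W-Z^+Z^-$ of the ball $|Z|_a\leq|W|_a$
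has a fixed point, and then $1+W=(1+Z^+)(1+Z^-)\in\GL(B^+)\cG$. Next,
$(T-\tau)^{-1}=\sum_j\tau^jT^{-j-1}$ is defined over $\Lambda^{(0)}_{R,(0,a]}$.
Choose $N'$ with $N\oplus N'$ free, and extend each map in \eqref{eq:schur} by the
identity on $N'$. We find that $f\equiv U$ modulo $\cG$.
\end{proof}

\section{$(\varphi,\Gamma)$ bundles and orders of growth}\label{sec:bundles}

\begin{definition}
A \emph{$\varphi$-bundle} $D$ consists of finite projective $\Lambda_{R,I}$-modules
$D_I$, for the closed $I\subset(0,b_0]$, which are compatible under base change,
together with compatible isomorphisms $\varphi^*D_I\cong D_{I/p}$. We may decrease
$b_0$. For an open subgroup $G\subset\Gamma$, a \emph{$(\varphi,G)$-bundle} is a
$\varphi$-bundle with a commuting continuous semilinear action of $G$. We put
$D_{(0,b]}=\varprojlim_aD_{[a,b]}$ and also write $D$ for $\bigcup_bD_{(0,b]}$.
\end{definition}

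We have $D_{I/p^n}=\bigoplus_{0\leq i<p^n}(1+\pi)^i\varphi^n(D_I)$, and $\psi^n$
extracts the coordinate with $i=0$. The ring $\Lambda_{R,\rig,K}$ is the base change
to $\Lambda_{R,\rig}$ of the finite free extension
$\mathbf A^\dagger_K/\mathbf A^\dagger_{\Qp}$ of integral overconvergent rings. By
restriction of scalars, a $(\varphi,\Gamma_K)$-module is a $(\varphi,G)$-bundle for
$G=\Gamma_K$, with the same operator $\psi$. We use only this structure. From now on
$D$ is a $(\varphi,G)$-bundle of constant positive rank, and
$G=\Delta\times\gamma^{\Zp}$.

\begin{definition}\label{def:order}
Choose finitely many generators $\lambda_j$ of the dual of $D_{[b_0/p,b_0]}$. For
$b_0/p^{n+1}<r\leq b_0/p^n$ and $x\in D_{[r,r]}$, put
$|x|_r=\max_j|(\varphi^{n*}\lambda_j)(x)|_r$. An element $x\in D$ is \emph{of order
$h$} if $|x|_r=O(r^{-h})$ as $r\to0$. These elements form the submodule $D^{(h)}$.
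\end{definition}

Generators over any other closed interval $J$ give norms on the $J/p^n$ which are
equivalent to these uniformly in $n$, because $\varphi$ preserves Gauss norms. So
$D^{(h)}$ is independent of choices and functorial in $D$. The relations
\eqref{eq:frob} hold in $D$. In particular $\varphi$ and $\psi$ preserve $D^{(h)}$.

\begin{lemma}\label{lem:averaging}
The Mayer--Vietoris sequences of $D$ and of $D^{\psi=0}$ are split exact over $S$.
Restriction to an interval contained in the interior is completely continuous over
$S$.
\end{lemma}

\begin{proof}
The projector $1-\varphi\psi$ reduces us to $D$. Both assertions hold over $R$,
since $D_I$ is a summand of a free module. Put $\theta=1/|\Delta|$ if
$p\nmid|\Delta|$. Otherwise $p=2$ and $\Delta=\{\pm1\}$, and we put
$\theta=(1+\pi)/\pi$. In both cases $\sum_{g\in\Delta}g(\theta)=1$. Let $f$ be a
bounded $R$-linear map from $D_I$ to a Banach $S$-module. Then
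$\sum_{g\in\Delta}gf\theta g^{-1}$ is $S$-linear, and equals $f$ if $f$ is
$S$-linear. This bounded operation takes sections of an $S$-linear surjection to
sections. It takes maps factoring through $R^n$ to maps factoring through $S^n$.
\end{proof}

\subsection{Frames}

\begin{definition}
A \emph{frame of type $[s,s']$} of a $\varphi$-bundle $D'$ consists of a power
$q=p^m>1$, a basis $\bfe$ of some $D'_{[a,qa]}$, and an invertible matrix $F$ over
$\Lambda^{(0)}_{R,(0,a]}$, such that $\varphi^m(\bfe)=\bfe(1+W)F$ on $[a,a]$ with
\[
|W|_a\,|F|_a\,|F^{-1}|_a<p^{-a},\qquad|F|_0\leq q^{-s},\qquad|F^{-1}|_0\leq q^{s'}.
\]
\end{definition}

Given a frame, put $a_n=a/q^n$, $J_n=[a_n,qa_n]$ and $F_n=\varphi^{mn}(F)$. Fix
$\epsilon>|W|_a$ with $\epsilon|F|_a|F^{-1}|_a<p^{-a}$. The next lemma applies to
bundles that have no Frobenius structure of their own. It holds over $R$ or over $S$.

\begin{lemma}\label{lem:straighten}
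Consider free modules on the $J_n$, for $n\geq n_0$, with bases $\bfe_n$. Suppose
that they are glued along the $[a_n,a_n]$ by $\bfe_{n+1}=\bfe_n(1+W_n)F_n$, where
$|W_n|_{a_n}\leq\epsilon$. Then there are invertible matrices $V_n$ on $J_n$ such
that the bases $\bfe_nV_n$ agree on the overlaps, and
\[
|V_n|_r\ll r^{-s'},\qquad|V_n^{-1}|_r\ll r^{s}\qquad(r\in J_n).
\]
\end{lemma}

\begin{proof}
Let $l$ be the least integer with $p^{la}>|F|_a|F^{-1}|_a$. Then $l\geq1$ and
$p^{la}\epsilon<1$. For a matrix $Z_n$ on $[a_n,a_n]$, write $Z_n=Z_n^++Z_n^-$,
where $Z_n^+$ collects the terms of degree at least $lq^n$. We have
\[
|Z_{n+1}^+|_{a_n}\leq p^{-la}|Z_{n+1}|_{a_{n+1}},\qquad
|Z_n^-|_r\leq p^{la}|Z_n|_{a_n}\quad(0<r\leq a_n).
\]
By the first inequality, the map
\[
(Z_n)_n\longmapsto\bigl(W_n+(1+W_n)F_nZ^+_{n+1}F_n^{-1}-Z_n^+Z_n^-\bigr)_n
\]
is a contraction of the complete space of sequences with $|Z_n|_{a_n}\leq\epsilon$.
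Its fixed point satisfies
\[
(1+W_n)F_n(1+Z_{n+1}^+)=(1+Z_n^+)(1+Z_n^-)F_n .
\]
So the bases $\bfe_n(1+Z_n^+)$ are glued by the matrices $F_n'=(1+Z_n^-)F_n$. By the
second inequality, $F'_n$ is invertible on all of $(0,a_n]$. We can therefore define
\[
V_n=(1+Z_n^+)\,(F'_{n_0}F'_{n_0+1}\cdots F'_{n-1})^{-1}
\]
on $J_n$, and the bases $\bfe_nV_n$ agree on the overlaps. By convexity there is
$C\geq1$ such that, for $r\in J_n$ and $j<n$,
\[
|(F'_j)^{\pm1}|_r\leq|F^{\pm1}|_{q^jr}\leq C^{q^jr}|F^{\pm1}|_0 .
\]
The estimates follow, since $\sum_{j<n}q^jr\leq2a$ and $q^n\asymp r^{-1}$.
\end{proof}

\subsection{The action of $\gamma-1$ near the boundary}
Write $\log\chi(\gamma)=p^ew$ with $w\in\Zp^\times$. For $n\geq1$, the element
$\gamma_n=\gamma^{p^n}$ topologically generates $1+p^{n+e}\Zp$. We have
$\chi(\gamma_n)=1+p^{n+e}w_n$ with $w_n\to w$.

Let $J\subset(0,b_0]$ be closed. Choose $v_j\in D_J$ and linear forms $\lambda_j$
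with $x=\sum_j\lambda_j(x)v_j$ for all $x$. Then
\[
gx-x=\sum_j(g-1)(\lambda_j(x))\,gv_j+\sum_j\lambda_j(x)(gv_j-v_j).
\]
For scalars we have $|(g-1)f|_r\leq|g(\pi)/\pi-1|_r|f|_r$. Hence the operators
$(1+\pi)^zg$ on $D_{[r,r]}$, for $z\in\Zp$, $g\in G$ and $r\in J$, are uniformly
bounded, and
\begin{equation}\label{eq:uniform}
\sup_{r\in J}\|(1+\pi)^zg-1\|_r\longrightarrow0\qquad\text{as }(z,g)\to(0,1).
\end{equation}

\begin{lemma}\label{lem:action}
There is $\kappa\in(0,1]$ such that $|f(\gamma-1)x|_r\ll|f|_{\kappa r}|x|_r$ for all
$f\in S[T]$, $r\leq b_0$ and $x\in D_{[r,r]}$. Hence $A$ acts on $D$, and
$\cH_{h'}D^{(h)}\subset D^{(h+h')}$.
\end{lemma}

\begin{proof}
Let $r\in[b_0/p,b_0]$. By \eqref{eq:frob}, we may measure
$\sum_i(1+\pi)^i\varphi^n(x_i)$ at the radius $r/p^n$ by $\max_i|x_i|_r$. An element
$g\in G$ permutes the coordinates $x_i$ and applies to them operators of the form
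$(1+\pi)^zg$. So $G$ acts with bounds independent of $n$. The element $\gamma_{n+l}$
acts on $x_i$ by $(1+\pi)^{ip^{l+e}w_{n+l}}\gamma_{n+l}$. By \eqref{eq:uniform},
there is $l\geq1$ such that $\gamma_{n+l}-1$ has norm at most $p^{-b_0}$ for all $n$
and $r$. Write $f=\sum_{0\leq j<p^{n+l}}(1+T)^j\varphi^{n+l}(f_j)$ with polynomials
$f_j$. Then $f(\gamma-1)=\sum_j\gamma^jf_j(\gamma_{n+l}-1)$ has norm
\[
\ll\max_j|f_j|_{b_0}\ll|f|_{b_0/p^{n+l}}\leq|f|_{r/p^{n+l}} .
\]
Thus $\kappa=p^{-l}$ works.
\end{proof}

Let $\Sigma\subset\Zp^\times$ be a set of representatives for $\Gamma/G$. Define a
$\varphi$-bundle $\tD$ in the variable $T$ by $\tD_I=\bigoplus_{i\in\Sigma}D_I$,
where $T$ acts on the $i$-th summand as multiplication by $(1+\pi)^{iw}-1$. It is
isomorphic to the $\varphi$-bundle underlying the induction of $D$ to $\Gamma$, and
so has rank $d$. We give it the maximum of the norms of its summands. Also put
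\[
M_I=D^{\psi=0}_{I/p^e},\qquad\|y\|_r=|y|_{r/p^e}\quad(y\in M_{[r,r]}).
\]
On $M_I$ we let $T$ act as $\gamma-1$.

\begin{proposition}\label{prop:mellin}
Let $J\subset(0,b_0]$ be closed. For all large $n$ and all closed $I\subset J/p^n$,
there are $S[T]$-linear topological isomorphisms
$\Phi_n\colon S\otimes_R\tD_I\to M_I$, compatible with restriction, such that:
\begin{enumerate}
\item $\|\Phi_n(x)\|_r\asymp|x|_r$, uniformly in $n$;
\item for fixed $m$, the norm of $\Phi_n^{-1}\Phi_{n+m}-1$ at the radii in
$J/p^n\cap J/p^{n+m}$ tends uniformly to $0$ as $n\to\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
Define $\iota\colon\tD_I\to M_I$ by
$\iota((x_i)_i)=\sum_{i\in\Sigma}(1+\pi)^i\varphi^e(x_i)$. Let $J'\subset J$ be
closed. On $\tD_{J'}$ we have
\[
(\gamma_n-1)\,\iota\varphi^n=\iota\varphi^n\,T_n,\qquad
T_n=\bigl((1+\pi)^{iw_n}\gamma_n-1\bigr)_{i\in\Sigma}.
\]
By \eqref{eq:uniform}, $\epsilon_n=\sup_{r\in J}\|T^{-1}T_n-1\|_r$ tends to $0$.
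Once $\epsilon_n<1$, the operator $T_n$ is invertible, and telescoping gives
$\|T_n^j-T^j\|_r\leq\epsilon_np^{-rj}$ for all $j\in\mathbb Z$. So $f(T_n)$ is
defined for $f\in\Lambda_{R,J'}$, and $\|f(T_n)-f(T)\|_r\leq\epsilon_n|f|_r$.

Choose $v_j$ and $\lambda_j$ for $\tD_J$ as above, summand by summand, and put
$\Theta_n(x)=\sum_j\lambda_j(x)(T_n)\,v_j$. Then $\Theta_nT=T_n\Theta_n$ and
$\|\Theta_n-1\|_r\ll\epsilon_n$. For large $n$ it follows that $\Theta_n$ is an
isometric automorphism of every $\tD_{J'}$.

Let $\Omega_n=\{g\gamma^j:g\in\Delta,\ 0\leq j<p^n\}$. We view this set both in $G$
and, through $\gamma=1+T$, in $S[T]$. The products $\chi(g)i$, for $g\in\Omega_n$
and $i\in\Sigma$, run once through $(\mathbb Z/p^{n+e})^\times$. Therefore
\[
S\otimes_R\tD_{J'/p^n}=\bigoplus_{g\in\Omega_n}g\,\varphi^n(\tD_{J'}),\qquad
M_{J'/p^n}=\bigoplus_{g\in\Omega_n}g\,\iota\varphi^n(\tD_{J'}).
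\]
By \eqref{eq:frob}, on both sides the norm is uniformly equivalent to the maximum of
the norms of the coordinates. Put
$\Phi_n(g\varphi^n(x))=g\,\iota\varphi^n(\Theta_nx)$. This is an isomorphism
satisfying (1). It is $S[T]$-linear because $(1+T)^{p^n}=\varphi^n(1+T)$ and
$\Theta_nT=T_n\Theta_n$.

For $y$ in the image of $\varphi^n$ we have
$\|\Phi_n(y)-\iota(y)\|_r\ll\epsilon_n|y|_r$. Hence $\Phi_n-\Phi_{n+m}$ has norm
$\ll\epsilon_n+\epsilon_{n+m}$ on the image of $\varphi^{n+m}$. Both maps commute
with $\Omega_{n+m}$, whose elements are uniformly bounded. This proves (2).
\end{proof}

In particular, for $I$ close enough to $0$, the action of $S[T]$ on $M_I$ extends
uniquely to a continuous action of $\Lambda_{S,I}$. For long intervals this follows
by gluing.

Let $Q'$ be a finite projective $R$-module. We put
\[
\tD'_I=\tD_I\oplus(\Lambda_{R,I}\otimes_RQ'),\qquad
M'_I=M_I\oplus(\Lambda_{S,I}\otimes_RQ'),
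\]
with $\varphi$ acting trivially on $Q'$. A \emph{trivialization of $M'$ of type
$[s,s']$} consists of a finite projective $R$-module $Q$ and compatible isomorphisms
$\bfm\colon\Lambda_{S,I}\otimes_RQ\to M'_I$, for all closed $I$ near $0$, such that
\begin{equation}\label{eq:type}
r^{-s}|f|_r\ll\|\bfm(f)\|_r\ll r^{-s'}|f|_r .
\end{equation}

\begin{corollary}\label{cor:trivial}
Suppose that $\tD'$ has a frame of type $[s,s']$. Then $M'$ has a trivialization of
type $[s,s']$ with $Q$ free. Moreover, $\tD'$ has a basis of elements of order $s'$
on some $(0,b]$. In particular $D$ is generated there by finitely many elements of
order $s'$.
\end{corollary}

\begin{proof}
For $\tD'$, apply Lemma \ref{lem:straighten} to the bases $\varphi^{mn}(\bfe)$.
These compute the norms on the $J_n$ up to constants. For $M'$, apply Proposition
\ref{prop:mellin} with $J=[a,qa]$, extend $\Phi_n$ by the identity on the constant
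summand, and put $\bfe_n=\Phi_{mn}(\varphi^{mn}(\bfe))$. By (1) these bases compute
the norms up to constants. By (2) they are glued by
$(1+W'_n)(1+\varphi^{mn}(W))F_n$ with $|W_n'|_{a_n}\to0$. So Lemma
\ref{lem:straighten} applies for large $n_0$. In both cases, the Mayer--Vietoris
sequences show that we get a basis on every closed interval near $0$.
\end{proof}

\section{Iwasawa cohomology}\label{sec:iwasawa}

\subsection{A model on a fundamental annulus}
Fix $Q'$ as above. For small $b$ and $0<c\leq b/p$, put $\alpha=p^ec$ and
$\beta=p^{e-1}b$. Define
\begin{align*}
E^1&=D_{[c,b]}\oplus(\Lambda_{S,[\alpha,\infty]}\otimes_RQ'),\\
E^2&=D_{[c,b/p]}\oplus(\Lambda_{S,[\alpha,\beta]}\otimes_RQ')
=\varphi(D_{[pc,b]})\oplus M'_{[\alpha,\beta]} .
\end{align*}
For an $S$-submodule $N\subset M'_{[\alpha,\beta]}$, consider the complex in degrees
$1$ and $2$ given by
\[
\cC_{b,c}(N)=[\,E^1\oplus N\longrightarrow E^2\,],\qquad
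(x,z,y)\longmapsto(x-\varphi x,\,z)-y .
\]
Unless stated otherwise we take $c=b/p^3$ and write $\cC(N)=\cC_{b,c}(N)$. In this
model, growth conditions enter only through $N$.

\begin{lemma}\label{lem:model}
Suppose that $D$ is generated on $(0,b]$ by finitely many elements of order $s'$.
For $h\geq\max(0,s')$ there is a natural chain of quasi-isomorphisms
\[
\cC\bigl(M'^{(h)}_{(0,\beta]}\bigr)\simeq
\Cpsi(D^{(h)})\oplus(\cH_h\otimes_RQ')[-1].
\]
The same holds $\cH$-linearly for tempered sections, and $A$-linearly for all
sections.
\end{lemma}

\begin{proof}
The summand involving $Q'$ is a resolution of $(\cH_h\otimes Q')[-1]$, as in
\eqref{eq:MV}. So let $Q'=0$. The operator $\psi$ is locally nilpotent on
$D^{(h)}/D^{(h)}_{(0,b]}$, so we may replace $D^{(h)}$ by $D^{(h)}_{(0,b]}$.
Consider
\[
\cC_0=\bigl[D^{(h)}_{(0,b]}\oplus M^{(h)}_{(0,\beta]}\to D^{(h)}_{(0,b/p]}\bigr],
\qquad(x,y)\mapsto x-\varphi x-y .
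\]
The first projection in degree $1$ and $\psi$ in degree $2$ define a surjection
$\cC_0\to\Cpsi(D^{(h)}_{(0,b]})$ with acyclic kernel. To see that the restriction
$\cC_0\to\cC(M^{(h)}_{(0,\beta]})$ is a quasi-isomorphism, we must show that
\begin{equation}\label{eq:extend}
0\to D^{(h)}_{(0,b]}\xrightarrow{(1,\,1-\varphi)}D_{[c,b]}\oplus D^{(h)}_{(0,b/p]}
\xrightarrow{(x,y)\mapsto x-\varphi x-y}D_{[c,b/p]}\to0
\end{equation}
is exact.

If $(x,y)$ is in the kernel, the equation $x=\varphi x+y$ extends $x$ successively
to each $[c/p^n,b]$. It also gives
\begin{equation}\label{eq:recursion}
|x|_{r/p}\leq\max(|x|_r,|y|_{r/p}).
\end{equation}
As $h\geq0$, the extension has order $h$.

For surjectivity, let $v_j$ be the given generators. Write $v\in D_{[c,b/p]}$ as
$\sum f_jv_j$ with $|f_j|\ll|v|$. Let $f_j^+$ collect the terms of $f_j$ of degree
at least $l$, and put $f_j^-=f_j-f_j^+$ and $x=\sum f_j^+v_j\in D_{[c,b]}$. Then
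\[
v=(x-\varphi x)+\sum_jf_j^-v_j+\varphi x .
\]
On $[c,b/p]$ the norm of $\varphi(f_j^+)$ is
$|f_j^+|_{pc}\leq p^{-l(p-1)c}|f_j|_c$. For a large fixed $l$ we thus have
$|\varphi x|\leq|v|/2$. Repeat the procedure with $\varphi x$ in place of $v$, and
sum. The resulting coefficients of the $v_j$ have degree less than $l$, so they are
bounded on $(0,b/p]$. This proves surjectivity. The other two cases are proved in
the same way.
\end{proof}

\begin{lemma}\label{lem:restriction}
Let $N\subset M'_{[\alpha,\beta]}$ and $N'\subset M'_{[\alpha,\beta/p]}$ be Banach
$S$-modules, with bounded inclusions, such that restriction gives a split exact
sequence
\[
0\to N\to M'_{[\alpha,\beta]}\oplus N'\to M'_{[\alpha,\beta/p]}\to0 .
\]
Then restriction $\cC_{b,c}(N)\to\cC_{b/p,pc}(N')$ is a homotopy equivalence over
$S$. Its components on $E^1$ and $E^2$ are completely continuous.
\end{lemma}

\begin{proof}
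The last assertion follows from Lemma \ref{lem:averaging}. For the first we use the
following observation. Let $\rho\colon(C,\partial)\to(C',\partial')$ be a map of
complexes in degrees $1,2$, and let $H\colon C'^1\to C^2$ be bounded. Replacing
$\partial$ by $\partial-H\rho$ and $\partial'$ by $\partial'-\rho H$ does not change
the cone of $\rho$ up to isomorphism. Indeed, it amounts to applying
$(v,v')\mapsto(v-Hv',v')$ to the middle term $C^2\oplus C'^1$.

Consider first $\cC_{b,c}(N)\to\cC_{b/p,c}(N')$, and take $H(x,z,y)=(x,z)$. The
differentials become $(x,z,y)\mapsto-\varphi x-y$. The source is then the direct sum
of
\[
[D_{[c,b]}\to D_{[pc,b]}],\qquad[N\to M'_{[\alpha,\beta]}],\qquad
[\Lambda_{S,[\alpha,\infty]}\otimes Q'\to0],
\]
and the target splits in the same way. The three cones are a Mayer--Vietoris
sequence, the sequence in the statement, and the cone of an identity map. All are
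contractible.

Next consider $\cC_{b/p,c}(N')\to\cC_{b/p,pc}(N')$, and take
$H(x,z,y)=(-\varphi x,0)$. The differentials become $(x,z,y)\mapsto(x,z)-y$. The map
is the identity on the quotient $N'[-1]$. On the subcomplex $[E^1\to E^2]$, its cone
is a sum of two Mayer--Vietoris sequences.
\end{proof}

\subsection{Complete continuity}
We use a standard form of the Cartan--Serre argument, which needs no Noetherian
hypothesis.

\begin{lemma}\label{lem:CS}
Let $C$ be a complex of Banach modules in degrees $[i,j]$ over a Banach $R$-algebra
$B$. Suppose that some homotopy equivalence $C\to C'$ has completely continuous
components. Then $C$ is homotopy equivalent to a complex of finite projective
$B$-modules in degrees $[i,j]$.
\end{lemma}

\begin{proof}
We use only that $1-\partial H-H\partial$ is completely continuous for some bounded
$H$. This property is invariant under homotopy equivalence. In degree $j$ it gives
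$1=\partial H+fg+E$, where $g\colon C^j\to B^n$ and $f\colon B^n\to C^j$ are bounded
and $\|E\|<1$. So $(\partial,f)\colon C^{j-1}\oplus B^n\to C^j$ is split surjective.
If $i=j$, we are done. Otherwise the cone of $f\colon B^n[-j]\to C$ has the same
property, and is homotopy equivalent to a complex in degrees $[i,j-1]$. By induction
it is homotopy equivalent to a finite projective complex $Y$ in those degrees. Then
$C$ is homotopy equivalent to the cone of a map $Y[-1]\to B^n[-j]$.
\end{proof}

\subsection{Existence of frames}

\begin{proposition}\label{prop:frames}
There is a finite projective $R$-module $Q'$ such that $\tD'$ has a frame.
\end{proposition}

\begin{proof}
We first show that the class of $\tD$ extends over a disc. Take $Q'=0$, and put
$a=\kappa c/p^2$ and $I=[a,pa]$. The ratio $\beta/a$ does not depend on $b$. So for
small $b$, Proposition \ref{prop:mellin} identifies $M$ with $S\otimes_R\tD$ on all
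of $[a/p^2,\beta]$.

Let $C$ be a complex of Banach $S$-modules with a bounded action of $T$. For a closed
interval $J$, let $\Kos_J(C)$ be the cone of $X-T$ on $\Lambda_{S,J}(C)$. It is a
complex of Banach $\Lambda_{S,J}$-modules, with the variable acting as $X$. If a
$T$-linear map is a homotopy equivalence over $S$, or is completely continuous over
$S$, then its image under $\Kos_J$ has the same property over $\Lambda_{S,J}$.
Consider
\[
\cC_{b,c}(M_{[a/p^2,\beta]})\longrightarrow\cC_{b/p,pc}(M_{[a/p^2,\beta/p]})
\longrightarrow\cC_{b/p,pc}(M_{[a/p,\beta/p]}).
\]
The composite is completely continuous, and the first map is a homotopy equivalence,
by Lemmas \ref{lem:averaging} and \ref{lem:restriction}. On $M_{[a/p^2,a/p]}$ and on
$M_{[a/p,a/p]}$ we have $\|T^{-j}\|\ll p^{ja/p}$. A geometric series therefore shows
that $\Kos_{[a,\infty]}$ makes these two modules contractible. By Mayer--Vietoris,
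the second map becomes a homotopy equivalence under $\Kos_{[a,\infty]}$. By Lemma
\ref{lem:CS}, the complex $\Kos_{[a,\infty]}(\cC(M_{[a/p^2,\beta]}))$ is homotopy
equivalent to a bounded complex $Y$ of finite projective
$\Lambda_{S,[a,\infty]}$-modules.

Completed tensor products preserve homotopy equivalences. Hence
$\Lambda_{S,I}\otimes Y\simeq\Kos_I(\cC(M_{[a/p^2,\beta]}))$. By Lemma
\ref{lem:action} we have $\|T^j\|\ll p^{-p^2aj}$ on $E^1$ and $E^2$, so $\Kos_I$
makes them contractible. Lemma \ref{lem:division}(3) now gives
\[
\Lambda_{S,I}\otimes Y\simeq M_I[-1]\cong(S\otimes_R\tD_I)[-1].
\]
Let $B^+$ and $B$ be as in Lemma \ref{lem:birkhoff}. Base change along the
augmentation $S\to R$ gives a class $\eta\in K_0(B^+)$ whose restriction to $I$ is
$[\tD_I]$.

We next show that $\eta$ is constant. View $\varphi$ as an endomorphism of $B^+$.
Since $\varphi^*\tD_{[pa,pa]}\cong\tD_{[a,a]}$, the classes $\varphi^*\eta$ and
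$\eta$ agree over $B$. By Lemma \ref{lem:birkhoff} they are equal. Now
$|\varphi^n(T)|_a\to0$, so $\varphi^n(f)\to f(0)$ for every $f\in B^+$. Nearby
idempotent matrices are conjugate. It follows that $\eta=\varphi^{n*}\eta$ comes from
$K_0(R)$. Hence there is $Q'$ such that $\tD'_I$ has a basis $\bfe$.

Finally we adjust the basis. Write $\varphi(\bfe)=\bfe F$ on $[a,a]$. By Lemma
\ref{lem:birkhoff}, $F\equiv U$ modulo $\cG$ for some $U\in\GL(B^+)$, and we may
assume that $U(0)=1$. The product $V=U\varphi(U)\varphi^2(U)\cdots$ converges to an
invertible matrix over $B^+$ with $V=U\varphi(V)$. As $\GL(B)/\cG$ is abelian,
$F'=V^{-1}F\varphi(V)$ lies in $\cG$. Add a large free module to $Q'$, so that all of
this takes place in one $\GL_n(B)$. Then $F'$ is the matrix of $\varphi$ in the basis
$\bfe V$. It is a limit of matrices in $\GL_n(\Lambda^{(0)}_{R,(0,a]})$, and any one
of these which is close enough to $F'$ gives a frame with $q=p$.
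\end{proof}

\subsection{The polynomial model and perfectness}
Let $\bfm$ be a trivialization of $M'$ of type $[s,s']$, and take $b$ so small that
$\bfm$ is defined on $(0,\beta]$. For $j\in\mathbb Z$ and $\cF$ one of $\cH_h$ (with
$h\geq0$), $\cH$, $A$, put
\[
N_j=\bfm(\Lambda^{\leq j}\otimes_RQ),\qquad N_\cF=\bfm(\cF\otimes_RQ)\oplus N_{-1}.
\]
By \eqref{eq:type} we have
\begin{equation}\label{eq:sandwich}
N_A=M'_{(0,\beta]},\qquad N_{\cH}=M'^{\,\tmp}_{(0,\beta]},\qquad
N_{\cH_{h-s'}}\subset M'^{(h)}_{(0,\beta]}\subset N_{\cH_{h-s}}\quad(h\geq s').
\end{equation}
One may think of $\cC(N_j)$ as the cohomology of the projective line, with a pole of
order $j$ allowed at infinity.

\begin{proposition}\label{prop:pencil}
\leavevmode
\begin{enumerate}
\item Each $\cC(N_j)$ is homotopy equivalent to a complex $Y_j$ of finite projective
$S$-modules in degrees $[1,2]$.
\item There are a complex $P$ of the shape described in Theorem \ref{thm:algebraic},
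with class $-[S[T]\otimes_RQ]$, and an $A$-linear map
$A\otimes_{S[T]}P\to\cC(N_A)$, which restricts to a quasi-isomorphism
$\cF\otimes_{S[T]}P\to\cC(N_\cF)$ for every $\cF$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $N_j'$ be defined like $N_j$, with $\beta/p$ in place of $\beta$. The pair
$(N_j,N'_j)$ satisfies the hypothesis of Lemma \ref{lem:restriction}, as one checks
separately in degrees at most $j$ and greater than $j$. The map $N_j\to N_j'$ is
completely continuous. So (1) follows from Lemma \ref{lem:CS}.

Apply Lemma \ref{lem:division}(1) to $E^1$ and $E^2$, and Lemma
\ref{lem:division}(2) to $N_{-1}$ and $N_0$. We get an exact sequence of complexes
\[
0\to\cF(\cC(N_{-1}))\xrightarrow{X-T}\cF(\cC(N_0))\to\cC(N_\cF)\to0 .
\]
Transport the inclusion and the map $T$, both from $\cC(N_{-1})$ to $\cC(N_0)$, to
chain maps $f_1,f_0\colon Y_{-1}\to Y_0$. Define
\[
P=\operatorname{Cone}\bigl(Xf_1-f_0\colon Y_{-1}[X]\to Y_0[X]\bigr),
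\]
and view it as a complex over $S[T]$ with $T$ acting as $X$. It has the required
shape. The homotopy equivalences in (1), together with the homotopies for $f_1$ and
$f_0$, give a map from $\cF\otimes_{S[T]}P$ to the cone of $X-T$ above. It is given
by the same formula for all $\cF$. It is a quasi-isomorphism because the functor
$\cF(-)$ preserves homotopy equivalences. Finally,
$\cC(N_0)/\cC(N_{-1})\cong(S\otimes_RQ)[-1]$, so $[Y_0]-[Y_{-1}]=-[S\otimes_RQ]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:algebraic}]
Choose $Q'$ by Proposition \ref{prop:frames}, and $\bfm$ by Corollary
\ref{cor:trivial}. Proposition \ref{prop:pencil}, \eqref{eq:sandwich} and Lemma
\ref{lem:model} give compatible quasi-isomorphisms
\begin{equation}\label{eq:main}
\cH\otimes P\simeq\Cpsi(D^{\tmp})\oplus(\cH\otimes_RQ')[-1],\qquad
A\otimes P\simeq\Cpsi(D)\oplus(A\otimes_RQ')[-1].
\end{equation}
Choose $Q''$ with $Q'\oplus Q''\cong R^k$, and add $(S[T]\otimes_RQ'')[-1]$ to $P$.
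This proves the first assertion.

Now replace $G$ by $G_l=\gamma_l^{\Zp}$ with $l\geq1$, so that $S=R$ and
$T=\gamma_l-1$. Put $n=[G:G_l]$. We keep the notations $\Sigma$, $\tD$, $Q$ and $Q'$
for the objects attached to $G$. Let $M_1$ be the summand
$\bigoplus_{i\in\Sigma}(1+\pi)^i\varphi^{e+l}(D)$ of $M$. Then
$M=\bigoplus_{g\in G/G_l}gM_1\cong M_1^{\oplus n}$, compatibly with the action of
$G_l$ and, up to constants, with the norms. Extend $\Sigma$ to a set of
representatives for $\Gamma/G_l$. The isomorphisms of Proposition \ref{prop:mellin}
for $G_l$ are constructed summand by summand, and the unit $w$ is unchanged. So they
restrict to isomorphisms from $\tD$ to $M_1$. The proof of Corollary
\ref{cor:trivial} then trivializes $M_1\oplus(\Lambda\otimes Q')$. For some $\beta$
we obtain
\begin{equation}\label{eq:stable}
M^{\tmp}_{1,(0,\beta]}\oplus(\Lambda^{\tmp}_{R,(0,\beta]}\otimes_RQ')\cong
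\Lambda^{\tmp}_{R,(0,\beta]}\otimes_RQ,
\end{equation}
where $Q$ and $Q'$ do not depend on $l$.

We use the theorems of Serre and Bass \cite[Theorem I.2.3]{Wei}. Over a Noetherian
ring of dimension $\nu$, a projective module of constant rank greater than $\nu$ has
a free summand of rank one, and two such modules are isomorphic if they are stably
isomorphic. Descend $Q$ and $Q'$ to projective modules $Q_1$ and $Q'_1$ of constant
rank over a finitely generated subring $R_1\subset R$. Let $R_2$ be the finitely
generated $R_1$-algebra classifying pairs of maps $Q'_1\to Q_1\to Q'_1$ whose
composite is the identity. Let $U$ be the cokernel of the universal map
$Q'_1\to Q_1$. It has rank $d\geq1$.

Take $l$ so large that $n$ exceeds the dimensions of $R_1$ and $R_2$. By Serre's
theorem, $n([Q_1]-[Q'_1])$ is the class of a projective $R_1$-module $Q_2$. By Bass's
theorem, $U^{\oplus n}\cong R_2\otimes_{R_1}Q_2$. Specialize along the homomorphism
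$R_2\to\Lambda^{\tmp}_{R,(0,\beta]}$ given by \eqref{eq:stable}. We get an
isomorphism from the constant bundle on $R\otimes_{R_1}Q_2$ to $M$. Both it and its
inverse are tempered, so it is a trivialization of $M$ of some type. We can
therefore apply Proposition \ref{prop:pencil} and Lemma \ref{lem:model} with $Q'=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tempered}]
(1) By \eqref{eq:main}, $\Cpsi(D^{\tmp})$ is a direct summand of an object of
$\mathbf D^{[0,2]}_{\mathrm{perf}}(\cH)$. So it is perfect of Tor-amplitude $[0,2]$,
and lies in that category. The map in the statement is a direct summand of the
isomorphism $A\otimes_{\cH}(\cH\otimes P)\to A\otimes P$.

Let $R\to R'$ be given. The Banach modules $D_I$ and their direct summands $M_I$
commute with $\widehat\otimes_RR'$. The frame, the maps $\Phi_n$ and the matrices
$V_n$ give the same objects over $R'$, and the bounds on the matrices persist. So
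$\bfm$ gives a trivialization over $R'$ of the same type. The homotopy equivalences
of Proposition \ref{prop:pencil}(1) are preserved by $\widehat\otimes_RR'$. Hence
\eqref{eq:main} holds over $R'$ for $P\otimes_RR'$, compatibly with the natural
maps. The base change maps are again direct summands of isomorphisms.

(2) The second cohomology groups are quotients of $H^2(Y_0)$, so they are finite over
$R$. Let $R$ be Noetherian. By \eqref{eq:main}, it is enough to show that $\cF=\cH$
and $\cF=A$ are flat over $S[T]$. Finite $S$-modules have canonical Banach
topologies, for which all linear maps are strict \cite[Lemma 2.4]{Hub}. So $\cF(-)$
is exact on finite $S$-modules and agrees there with $\cF\otimes_S-$. Thus $\cF$ is
flat over $S$.

For a finite $S[T]$-module $N$, it follows that
$\operatorname{Tor}_1^{S[T]}(\cF,N)$ is the kernel of $X-T$ on
$\cF\otimes_SN\subset N[[X]]$. If $\sum x_jX^j$ is in the kernel, then $Tx_0=0$ and
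$Tx_{j+1}=x_j$. So every $x_j$ lies in the $T$-power torsion of $N$, which is killed
by a single $T^l$. Hence $x_j=T^lx_{j+l}=0$.

(3) Put $\xi=[Q]-[Q']$. By Corollary \ref{cor:trivial} its image is $[\tD]$. By
Proposition \ref{prop:pencil} and \eqref{eq:main}, the class of $\Cpsi(D^{\tmp})$ is
the image of $-\xi$. The map $K_0(R)\to K_0(\Lambda_{R,[a,\infty]})$ is split
injective for every $a$, so uniqueness follows from Lemma \ref{lem:birkhoff}.
\end{proof}

\section{An application to slopes}\label{sec:slopes}

Let $L$ be a complete discretely valued field with $|p|<1$. We use the following
facts from \cite[\S1.1 and Theorem 1.7.1]{Ked}, which hold in either characteristic.
The ring $\Lambda_{L,\rig}$ is a B\'ezout domain, and its bounded elements form a
field. A $\varphi$-module over it has a unique filtration by saturated
$\varphi$-submodules whose graded pieces are pure of strictly increasing slopes. Here
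\emph{pure of slope $s$} means that some $\varphi^m$ acts on some basis by a matrix
$\lambda U$, where $\lambda\in L$, $|\lambda|=p^{-ms}$ and $|U^{\pm1}|_0\leq1$.

For a $(\varphi,G)$-bundle $D$ over $L$, this filtration is $G$-stable by uniqueness.
It induces the slope filtration of $\tD$.

\subsection{A neighbourhood of a classical point}
Let $x\colon R\to L$ be a classical point. Suppose that we are given finitely many
$c_j\in R$ and $\rho_j>0$ with $|x(c_j)|\leq\rho_j$. After decreasing the $\rho_j$ we
may assume that they lie in $|L^\times|\subset|u|^{\mathbb Q}$. The quotient of
$R\langle Y_j/\rho_j\rangle$ by the closed ideal generated by the $Y_j-c_j$ is then a
rational localization of $R$. The point $x$ factors through it, and $|c_j|\leq\rho_j$
for its quotient norm. We call this \emph{shrinking} $R$. By truncation, an element
of $\Lambda_{R,I}$ which vanishes at $x$ can be made arbitrarily small by shrinking.

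\begin{proof}[Proof of Theorem \ref{thm:slopes}(1)]
It is enough to find, after shrinking, a frame of $\tD$ of type $[s_1,s_d]$. The
result then follows from Corollary \ref{cor:trivial}, Lemma \ref{lem:model},
Proposition \ref{prop:pencil} and \eqref{eq:sandwich}, all with $Q'=0$.

Choose $q=p^m$ and a basis $\bfe$ of $\tD_x$ adapted to the slope filtration, such
that the matrix $F$ of $\varphi^m$ is block upper triangular with diagonal blocks
$\lambda_iU_i$ as above. Let $F^{\mathrm{gr}}$ be its block diagonal part. Choose $a$
such that $\bfe$ is a basis on $(0,qa]$. Put
$\mu=\max(|F^{\mathrm{gr}}|_a,|(F^{\mathrm{gr}})^{-1}|_a)$, and fix $\epsilon>0$ with
$\epsilon\mu^3<p^{-a}$. Rescaling the blocks of $\bfe$ by powers of $u$ does not
change $F^{\mathrm{gr}}$, and achieves $|F-F^{\mathrm{gr}}|_a\leq\epsilon$.
Truncating $F^{\mathrm{gr}}$ and its inverse, we find matrices of Laurent polynomials
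$F_+$ and $F_-$ with
\begin{gather*}
|F_+|_0\leq q^{-s_1},\qquad|F_-|_0\leq q^{s_d},\qquad|F_\pm|_a\leq\mu,\\
|F_+F_--1|_0\leq1,\qquad|F_+F_--1|_a\leq\tfrac12,\qquad|F-F_+|_a\leq\epsilon .
\end{gather*}
The fourth inequality holds because the scalars $\lambda_i$ cancel block by block.

Lift $F_\pm$ to matrices of Laurent polynomials over $R$. Lift $\bfe$ and its inverse
to maps in both directions between $\Lambda^d_{R,[a,qa]}$ and $\tD_{[a,qa]}$. The two
composites are the identity at $x$, so they are invertible after shrinking. Thus
$\bfe$ lifts to a basis, and we again write $F$ for the matrix of $\varphi^m$ on
$[a,a]$. After shrinking further, the six inequalities hold over $R$.

By convexity, $|F_+F_--1|_r<1$ for $0<r\leq a$. So $F_+$ is invertible on $(0,a]$,
and $|F_+^{-1}|_r\leq|F_-|_r$ there. The matrix $W=(F-F_+)F_+^{-1}$ satisfies
$|W|_a|F_+|_a|F_+^{-1}|_a\leq\epsilon\mu^3$. Hence $(q,\bfe,F_+)$ is a frame of the
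required type.
\end{proof}

\begin{remark}\label{rem:trianguline}
Suppose that $K=\Qp$ and that $D$ is a successive extension of modules
$\Lambda_{R,\rig}(\delta_i)$. The rescaling above gives a frame over all of $R$, with
the constant matrix $\operatorname{diag}(\delta_i(p))$. So Theorem
\ref{thm:slopes}(1) holds without shrinking, with $s_1$ and $s_d$ replaced by
$-\max_i\log_p|\delta_i(p)|$ and $\max_i\log_p|\delta_i(p)^{-1}|$.
\end{remark}

\subsection{Iwasawa cohomology over a field}

\begin{proof}[Proof of Theorem \ref{thm:slopes}(2)]
The ring $S$ is a product of copies of $L$. We work on one factor at a time, so that
$M$ has rank $d$. Put $\cN(D)=(1-\varphi)D^{\psi=1}\subset M$. This module is
isomorphic to $D^{\psi=1}/D^{\varphi=1}$. By \eqref{eq:recursion}, an element
$z\in D^{\psi=1}$ has order $h\geq0$ if and only if $(1-\varphi)z$ has order $h$. So
it is enough to find an $A$-basis $\bfy=(y_1,\dots,y_d)$ of $\cN(D)$ such that, for
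small $r$,
\begin{equation}\label{eq:orthogonal}
\Bigl\|\sum_if_iy_i\Bigr\|_r\asymp\max_i\,r^{-s_i}|f_i|_r .
\end{equation}
By \eqref{eq:extend}, for any trivialization the image of $H^1(\cC(N_j))\to N_j$ is
$\cN(D)\cap N_j$. By Proposition \ref{prop:pencil}(1), this space has finite
dimension.

We first show that $\cN(D)$ contains $d$ elements of order $s_d$ which are linearly
independent over $\Lambda_{L,\rig}$. Use the trivialization of type $[s_1,s_d]$ found
in (1). The spaces $H^2(\cC(N_j))$ have finite dimension, and the maps between them
are surjective. So these maps are bijective for large $j$, and then
$H^1(\cC(N_j))\to N_j/N_{j-1}$ is surjective. We obtain $d$ elements of
$\cN(D)\cap N_j$ whose coordinate matrix has leading term $T^j$ times the identity.
They have the required properties.

Let $D_1\subset\dots\subset D_n=D$ be the slope filtration, and let $t_l$ be the
slope of $\bar D_l=D_l/D_{l-1}$. The functor $D\mapsto M(D)$ is exact. By the
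preceding paragraph, we can choose elements of $\cN(D_l)$ of order $t_l$ whose images
form a basis of $M(\bar D_l)$ over the fraction field of $\Lambda_{L,\rig}$. In a
trivialization of $M(\bar D_l)$ of type $[t_l,t_l]$, these images have bounded
coordinates. Their matrix is thus invertible over the field of bounded elements. So
they form a basis of $M(\bar D_l)$ near the boundary, and this basis satisfies
\eqref{eq:orthogonal}.

Taking these elements for all $l$ gives a basis $\bfy$ of $M$ on some $(0,\beta]$.
The upper bound in \eqref{eq:orthogonal} is clear. For the lower bound, project to
$M(\bar D_n)$ to bound the coefficients in the last block. Subtract the corresponding
terms and continue in $M(D_{n-1})$, whose norms are equivalent to those induced from
$M$.

It remains to pass to an $A$-basis of $\cN(D)$. Use $\bfy$ as the trivialization.
Then $\cN(D)/\bfy A^d\cong\cN(D)\cap N_{-1}$ has finite dimension. It is a submodule
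of $(\Lambda_{L,(0,\beta]}/A)^d$, on which $\|T\|<1$. So it is killed by a polynomial
$g$ whose roots lie in the open unit disc, and $A/gA=L[T]/(g)$. By Hermite's normal
form over $L[T]$, the module $\cN(D)$ has a basis $g^{-1}\bfy H$, where $H$ is an
upper triangular polynomial matrix with nonzero determinant. Both $g^{-1}H$ and its
inverse are upper triangular and bounded near the boundary. Since
$s_1\leq\dots\leq s_d$, the new basis still satisfies \eqref{eq:orthogonal}.
\end{proof}

For example, let $D'\to D$ be a morphism over $L$ with $D'$ \'etale. In the bases of
Theorem \ref{thm:slopes}(2), the $i$-th row of the matrix of the induced map has
entries in $\cH_{-s_i}$. For the rank one quotient in the triangulation of a modular
form, this is the familiar bound on the order of its $p$-adic $L$-function. Here it
holds in any rank, without a de Rham hypothesis, and also in characteristic $p$.

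\begin{remark}\label{rem:optimal}
Over $L$, and on one factor of $S$, a nonzero element of $A$ cannot multiply $\cH_h$
into $\cH_{h'}$ when $h'<h$ and $h\geq0$. So Theorem \ref{thm:slopes}(2) shows that
in part (1) one can neither decrease $s_d$ nor increase $s_1$.

The tempered algebra is also needed for functoriality. Take $K=L=\Qp$ with
$|p|=p^{-1}$, and put $t=\log(1+\pi)$. The module $t^n\Lambda_{L,\rig}$ has slope
$n$. Since $|t|_r\asymp r^{-1}$, its inclusion in $\Lambda_{L,\rig}$ preserves norms
up to constants. By \eqref{eq:orthogonal}, the induced map on
$D^{\psi=1}/D^{\varphi=1}$ is multiplication by an element $f$ with
$|f|_r\asymp r^{-n}$ on each factor. This holds for any choice of bases, because
units of $A$ have constant norm on each factor. Thus morphisms require distributions
of arbitrarily large order. In particular the complex $P$ cannot be chosen
functorially, even after base change to the Iwasawa algebra.
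\end{remark}

\end{document}
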